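# A short proof of Finashin's theorem on quotients of real double planes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finashin proved that if the branch curve of a real double plane is a small perturbation of a union of two transverse nonsingular real curves, and this union has a real point, then the quotient by complex conjugation becomes a connected sum of projective planes after blow-ups. We give a short proof. A maximum principle reduces the theorem to the case of a positive branch polynomial. That case follows from one example, in which a pencil of curves sweeps out a handlebody in $S^4$.

## 1. Introduction

Let $V_d$ be the space of real forms of degree $d$ in $x,y,z$. A form is *nonsingular* if its complex curve is. For $f\in V_{2k}$, let
$$X_f=\{w^2=f(x,y,z)\}\subset \mathbb{CP}(1,1,1,k).$$
We write $\sigma$ for complex conjugation. If $f$ is nonsingular, then $Y_f=X_f/\sigma$ is a closed oriented smooth 4-manifold; on the normal discs of the real locus the quotient map is $\zeta\mapsto\zeta^2$. The two lifts of conjugation to the double plane branched along $f=0$ have quotients $Y_f$ and $Y_{-f}$.

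Write $M\sim M'$ if $M\#\,r\overline{\mathbb{CP}}{}^2\cong M'\#\,r'\overline{\mathbb{CP}}{}^2$ for some $r,r'\ge0$. Here $\cong$ denotes orientation-preserving diffeomorphism. A manifold $M$ is *blow-up stably trivial* (BUS-trivial) if $M\sim\#_g\mathbb{CP}^2$ for some $g\ge 0$.

**Theorem.** *Let $b\in V_m$ and $c\in V_n$, where $m,n\ge1$ and $m+n=2k$. Suppose that the curves $b=0$ and $c=0$ have no real singular points, that they are transverse at their common real points, and that at least one of them has a real point. Then for every nonsingular $f\in V_{2k}$ sufficiently close to $bc$,*
$$Y_f\sim Y_{-f}\sim \#_g\mathbb{CP}^2,\qquad g=\tfrac12(k-1)(k-2).$$
*In particular, if $k>3$, the Seiberg–Witten invariants of $Y_f$ and $Y_{-f}$ vanish.*

This contains Finashin's theorem [F2, Theorem 1.2.1], in which the two real curves are also assumed nonsingular and transverse at imaginary points.

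### Previous work

Akbulut [A] decomposed such quotients into standard pieces for branch curves forming a maximal nest. Finashin [F1] did so for perturbations of generic real line arrangements and of certain double curves. A long preprint of Nicou [N] announces a decomposition for all branch curves with real points. I know of no published version, have not verified it, and do not use it.

The simplest earlier proof of Finashin's theorem known to me is his own [F2]. It deforms the branch curve through reducible curves, moving one component to avoid unfavourable nodes of the other. Besides the effect of an ordinary real node on the quotient, it needs three things:

1. a theory of singular quotient 4-manifolds and their resolutions, which uses the connectedness of $\mathrm{Diff}^+(\mathbb{RP}^3)$;
2. an analysis of the bifurcations at the two real $A_3$ singularities that occur when the components become tangent;
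3. the theorem on line arrangements [F1, Theorem 3.1], proved by a case-by-case isotopy of Arnold surfaces and an unknotting theorem of Livingston.

### What is new

The proof below needs none of 1–3. The new step is to add a small positive constant to the whole family of reducible forms, viewed as functions on the sphere. One Laplacian inequality (Lemma 1) shows that the shifted family avoids the only harmful kind of singular point, whatever tangencies occur. The family can therefore be run all the way to a perfect square, where the shifted form is positive. Positive forms make up a convex set, so a single example finishes the proof.

Three ideas are borrowed, and each is proved here. Lemma 2 is a version of Finashin's trick of moving one component [F2, §3.6]. Lemma 5 is the known effect of a node [L; F1, §4]. The example in Proposition 7 is a version of one in [F1, §5].

### Classical facts used

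Besides the Morse lemma and Ehresmann's theorem, the proof of BUS-triviality uses the following.

**(a)** $\mathbb{CP}^2/\sigma\cong S^4$ (Kuiper [K], Massey [M]).

**(b)** The result of capping a boundary 3-sphere with a 4-ball does not depend on the gluing (Cerf [C]).

**(c)** The boundary of an orientable 3-dimensional handlebody of genus $g$ in $S^4$ is the standard surface of genus $g$ (see [HK]). Hence the double cover of $S^4$ branched along it is $\#_g(S^2\times S^2)$.

**(d)** The singular forms are a proper algebraic subset of $V_d$. Outside an algebraic subset $\Sigma_d$ of codimension at least 2 in $V_d$, each of them has exactly one singular point, a node. Being unique, this node is real. Removing $\Sigma_d$ does not disconnect any connected open subset of $V_d$.

## 2. Deforming a product to a positive form

We regard forms as functions on the unit sphere $S^2\subset\mathbb R^3$. Multiplication by $x^2+y^2+z^2$ then gives inclusions $V_d\subset V_{d+2}$. In particular, the constants belong to $V_{2k}$. Gradients, Hessians and the Laplacian $\Delta=\operatorname{tr}\operatorname{Hess}$ are those of the round sphere.

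A *singular zero* of a form is a point of $S^2$ where the form and its gradient vanish. Singular zeros correspond to real singular points of the curve. A form is *regular* if it has no singular zeros. A singular zero is *bad* if the Hessian there is negative semidefinite. Put
$$\mathcal U=\{f\in V_{2k}: f\text{ has no bad zero}\}.$$
Since $S^2$ is compact, $\mathcal U$ is open, and so is the set of regular forms. The positive forms are a convex subset of $\mathcal U$. Let $\mathcal U_+$ be the component of $\mathcal U$ containing them.

Call a pair $(b,c)\in V_m\times V_n$ *admissible* if no bad zero of $bc$ is a singular zero of $b$ or of $c$. For example, any pair of regular forms is admissible, even if their zero sets are tangent or equal.

**Lemma 1.** *Let $(b_t,c_t)$, $0\le t\le1$, be a path of admissible pairs. For every sufficiently small $\varepsilon>0$, the path $b_tc_t+\varepsilon$ lies in $\mathcal U$.*

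*Proof.* Otherwise there are positive numbers $\varepsilon_j\to0$, times $t_j\to t$ and points $p_j\to p$ such that $p_j$ is a bad zero of $b_{t_j}c_{t_j}+\varepsilon_j$. In the limit, $p$ is a bad zero of $b_tc_t$.

Abbreviate $b=b_{t_j}$, $c=c_{t_j}$ and $h=bc$. At $p_j$ we have $h<0$, $\nabla h=0$ and $\Delta h\le0$. Therefore, at $p_j$,
$$0\le\frac{\Delta h}{h}=\Delta\log|h|=\frac{b\,\Delta b-|\nabla b|^2}{b^2}+\frac{c\,\Delta c-|\nabla c|^2}{c^2}.$$
Let $j\to\infty$. If $b_t(p)\ne0$, the first fraction on the right stays bounded. If $b_t(p)=0$, then $\nabla b_t(p)\ne0$ by admissibility, so this fraction tends to $-\infty$. The same holds for the second fraction. At least one of $b_t(p)$ and $c_t(p)$ is zero, so the sum tends to $-\infty$, a contradiction. ∎

**Lemma 2.** *Let $b\in V_m$ and $c_0,c_1\in V_n$ be regular, and suppose that $b$ has a zero on $S^2$. Then $(b,c_0)$ and $(b,c_1)$ are joined by a path of admissible pairs.*

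*Proof.* Join $c_0$ and $c_1$, through regular forms, to nearby nonsingular forms. Join these by a polygonal path in $V_n\setminus\Sigma_n$ with nonsingular vertices. By (d), the resulting path $c_t$ is regular except at finitely many times $t_i\in(0,1)$. At time $t_i$ it has just one pair $\pm p_i$ of singular zeros, with nondegenerate Hessian.

The function $b$ is regular and has a zero, so it takes both signs. Hence there is $R_i\in SO(3)$ such that
$$b(R_ip_i)\cdot\operatorname{Hess}_{p_i}c_{t_i}\quad\text{has a positive eigenvalue.}$$
Choose a path $R(t)$ in the connected group $SO(3)$ with $R(0)=R(1)=1$ and $R(t_i)=R_i$. Put $b_t=b\circ R(t)$.

Every $b_t$ is regular. The displayed quadratic form is the Hessian of $b_{t_i}c_{t_i}$ at $p_i$, so $p_i$ is not a bad zero of this product. Neither is $-p_i$, since the product is an even function. Thus every pair $(b_t,c_t)$ is admissible. ∎

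**Proposition 3.** *If $b,c$ are as in the Theorem, then $bc\in\mathcal U_+$.*

*Proof.* The singular zeros of $bc$ are transverse crossings, where the Hessian is indefinite. So $bc\in\mathcal U$.

The degrees $m,n$ have the same parity. Put $s=x$ if they are odd, and $s=x^2+y^2-z^2$ if they are even. The function $s$ is regular, has a zero, and belongs to both $V_m$ and $V_n$.

By symmetry we may assume that $b$ has a zero. Apply Lemma 2 twice, the second time with the factors exchanged. This gives a path of admissible pairs
$$(b,c)\rightsquigarrow(b,s)\rightsquigarrow(s,s).$$
By Lemma 1, for small $\varepsilon>0$ the form $bc+\varepsilon$ is joined in $\mathcal U$ to the positive form $s^2+\varepsilon$. Since $\mathcal U$ is open, $bc$ and $bc+\varepsilon$ lie in the same component for small $\varepsilon$. ∎

## 3. Crossing a node

The next observation will be used for nodes, for blow-ups and for the handlebody in §4. Corners are rounded throughout.

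**Lemma 4.** *Let $\tau$ be an orientation-reversing involution of a closed oriented surface $G$. Let $N\to G$ be a disc bundle with a fibrewise orthogonal involution $\sigma$ covering $\tau$. Suppose that over each fixed point of $\tau$, $\sigma$ acts on the fibre as a reflection in a hyperplane. Then $N/\sigma$ is diffeomorphic to a disc bundle over $G/\tau$.*

*In particular, if $\dim N=4$ and $\tau$ is a reflection of $S^2$, then $N/\sigma$ is a 4-ball.*

*Proof.* Let $T=\operatorname{Fix}(\tau)\times[-1,1]$ be an invariant tubular neighbourhood of the fixed circles. The action is free over $G'=G\setminus\operatorname{int}T$. So the quotient $N'$ of $N|_{G'}$ is a disc bundle over $G'/\tau$, a surface diffeomorphic to $G/\tau$.

The remaining part $N|_T$ is a bundle of squares $[-1,1]^2$ over $\operatorname{Fix}(\sigma)$. The first coordinate runs across $T$, and the second is the reflected direction of the fibre. On each square $\sigma$ acts as $-1$. The quotient of a square is a 2-disc, which meets $N'$ in a single boundary arc, the image of $\{\pm1\}\times[-1,1]$.

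Thus $N/\sigma$ is obtained from $N'$ by attaching a bundle of half-discs along their diameters. This only adds a collar to part of $\partial N'$, and does not change the diffeomorphism type. ∎

Suppose that all singular points of the complex curve $f=0$ are real nodes. Let $\widetilde X_f$ be the smooth surface obtained by blowing up the corresponding nodes of $X_f$. We extend our notation by putting $Y_f=\widetilde X_f/\sigma$.

**Lemma 5.** *Let $f\in\mathcal U$, and suppose that its curve is nonsingular or has only real nodes. Then $Y_{f'}\sim Y_f$ for every nonsingular $f'\in V_{2k}$ sufficiently close to $f$.*

*Proof.* In a real affine chart, each node of $X_f$ is a nondegenerate critical point of $w^2-f$. It is indefinite, because $f$ has no bad zero. The real analytic Morse lemma with parameters gives local holomorphic coordinates $u$, compatible with conjugation and depending analytically on $f'$, in which $X_{f'}$ has the equation
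$$u_1^2+u_2^2-u_3^2=\delta,\qquad \delta=\delta(f')\in\mathbb R,\quad \delta(f)=0.$$
Fix a small ball $|u|\le\rho$ at each node. For $f'$ close to $f$, Ehresmann's theorem identifies the parts of $X_{f'}$ and $\widetilde X_f$ outside these balls equivariantly. We compare the quotients of the parts inside one ball.

The part of $\widetilde X_f$ is a disc bundle over the exceptional conic $u_1^2+u_2^2=u_3^2$. Conjugation is a reflection of this 2-sphere and is antilinear on the fibres. By Lemma 4, the quotient is a 4-ball.

For $X_{f'}$ we have $\delta\ne0$. Put
$$\begin{aligned}
\zeta&=(u_1,u_2,iu_3)/\sqrt{\delta}, & L&=\operatorname{diag}(1,1,-1), &&\text{if }\delta>0,\\
\zeta&=(iu_1,iu_2,u_3)/\sqrt{-\delta}, & L&=\operatorname{diag}(-1,-1,1), &&\text{if }\delta<0.
\end{aligned}$$
The equation becomes $\sum\zeta_j^2=1$, and $\sigma(\zeta)=L\bar\zeta$. Writing $\zeta=\xi+i\eta$, the equation reads $|\xi|^2=1+|\eta|^2$ and $\xi\perp\eta$. So the map $\zeta\mapsto(\xi/|\xi|,\eta)$ identifies the part inside the ball with a disc bundle $N\subset TS^2$. With the complex orientation, $N$ has Euler number $-2$. The involution is $(e,\eta)\mapsto(Le,-L\eta)$.

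- If $\delta>0$, the involution covers a reflection of $S^2$ and reflects the fibres over the equator. By Lemma 4, $N/\sigma$ is a 4-ball.
- If $\delta<0$, it covers a half-turn of $S^2$ and is the identity on the fibres over the two poles. So $N/\sigma$ is a disc bundle over the sphere $S^2/L$, and its pullback under the degree 2 map $S^2\to S^2/L$ is $N$. Its Euler number is therefore $-1$, so it is $\overline{\mathbb{CP}}{}^2$ minus an open ball.

By (b), $Y_{f'}\cong Y_f\#\,r\overline{\mathbb{CP}}{}^2$, where $r$ is the number of nodes with $\delta<0$. ∎

**Corollary 6.** *If $f,f'\in\mathcal U_+$ are nonsingular, then $Y_f\sim Y_{f'}$.*

*Proof.* By (d), the set $\mathcal U_+\setminus\Sigma_{2k}$ is connected, and Lemma 5 applies to each of its points $h$. Since nonsingular forms are dense, the lemma shows that the $\sim$-class of $Y_h$ is locally constant on this set. Hence it is constant. ∎

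## 4. One example

Choose $P,Q\in V_k$ whose curves meet transversally in $k^2$ real points, with $P$ nonsingular. Small generic perturbations of $\prod_{j=1}^k(x-jz)$ and $\prod_{j=1}^k(y-jz)$ will do. After multiplying $Q$ by a small positive number, we may assume that all the curves
$$G_t=\{P=itQ\},\qquad -1\le t\le1,$$
are nonsingular. They are connected and have genus $g=\frac12(k-1)(k-2)$.

Put $f_*=P^2+Q^2$. Its curve is $G_1\cup G_{-1}$. The only singular points are the $k^2$ real nodes $P=Q=0$, where the Hessian of $f_*$ is positive definite. So $f_*\in\mathcal U$. Since $f_*+\varepsilon$ is positive for all $\varepsilon>0$, in fact $f_*\in\mathcal U_+$.

**Proposition 7.** $Y_{f_*}\cong\#_g(S^2\times S^2)$.

*Proof.* Let
$$Z=\{(p,[\alpha:\beta])\in\mathbb{CP}^2\times\mathbb{CP}^1:\ \beta P(p)=\alpha Q(p)\}$$
be the blow-up of the plane at the $k^2$ points. Each $G_t$ lifts to the fibre $\pi^{-1}(it)$ of the map $\pi=\alpha/\beta:Z\to\mathbb{CP}^1$.

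A blow-up at a real point replaces an invariant ball, whose quotient is a ball, by a disc bundle over the exceptional line. The quotient of this bundle is also a ball, by Lemma 4. So (a) and (b) give $Z/\sigma\cong S^4$.

The nodes of $X_{f_*}$ are cut out by $P=Q=w=0$. Blowing them up means taking the closure of the graph of $[P:Q:w]$, which gives
$$\widetilde X_{f_*}=\{(p,[\alpha:\beta:\gamma]):\ \beta P(p)=\alpha Q(p),\ \ \gamma^2=\alpha^2+\beta^2\}.$$
Forgetting $\gamma$ makes this a double cover of $Z$, branched along the two fibres $\pi^{-1}(\pm i)$. These fibres are disjoint and are exchanged by $\sigma$. Both preimages of a real point of $Z$ are real, so passing to quotients creates no further branching. Thus $Y_{f_*}$ is the double cover of $S^4$ branched along the image $F$ of $\pi^{-1}(i)$, an embedded orientable surface of genus $g$.

By (c), it remains to show that $F$ bounds a handlebody. Put
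$$N=\pi^{-1}\{it:-1\le t\le1\},\qquad H=N/\sigma\subset S^4.$$
Use an invariant metric on $Z$ for which $N$ is totally geodesic. Near the real locus, $N$ is then the union of the normal discs to that locus at the real points of $G_0$. So $H$ is a smooth 3-dimensional submanifold of $S^4$, with boundary $F$.

All fibres in $N$ are nonsingular. Lift $\partial/\partial t$ to a vector field $v$ on $N$, and replace $v$ by $\frac12(v-\sigma_*v)$. Its flow identifies $N$ with $G_0\times[-1,1]$ in such a way that $\sigma(p,t)=(\bar p,-t)$. This involution preserves orientation, so $H$ is orientable.

By Lemma 4, $H$ is an interval bundle over $G_0/\sigma$. This surface is connected, and its boundary is nonempty because $G_0$ has real points. It is therefore a disc with bands attached, and $H$ is a handlebody. ∎

## 5. Proof of the Theorem

By Proposition 3, every nonsingular $f$ close to $bc$ lies in the open set $\mathcal U_+$. So does every nonsingular $f'$ close to $f_*$. Corollary 6, Lemma 5 and Proposition 7 give
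$$Y_f\sim Y_{f'}\sim Y_{f_*}\cong\#_g(S^2\times S^2)\sim\#_g\mathbb{CP}^2.$$
The last step uses $(S^2\times S^2)\#\overline{\mathbb{CP}}{}^2\cong\mathbb{CP}^2\#\,2\overline{\mathbb{CP}}{}^2$. Replacing $b$ by $-b$ gives the same result for $Y_{-f}$.

If $k>3$, then $b_2^+(Y_{\pm f})=g\ge3$, and a blow-up of $Y_{\pm f}$ is a connected sum of two manifolds with $b_2^+>0$. The Seiberg–Witten invariants of such a sum vanish [W]. By the blow-up formula [FS], a nonzero invariant of $Y_{\pm f}$ would give a nonzero invariant of each of its blow-ups. So the invariants of $Y_{\pm f}$ vanish. ∎

## References

[A] S. Akbulut, *On quotients of complex surfaces under complex conjugation*, J. reine angew. Math. 447 (1994), 83–90.

[C] J. Cerf, *Sur les difféomorphismes de la sphère de dimension trois* ($\Gamma_4=0$), Lecture Notes in Math. 53, Springer, 1968.

[F1] S. Finashin, *Rokhlin conjecture and quotients of complex surfaces by complex conjugation*, J. reine angew. Math. 481 (1996), 55–71; arXiv:dg-ga/9506007.

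[F2] S. Finashin, *A Rokhlin conjecture and smooth quotients by the complex conjugation of singular real algebraic surfaces*, arXiv:math/9903112; published version in Amer. Math. Soc. Transl. Ser. 2, vol. 202 (2001).

[FS] R. Fintushel and R. Stern, *Immersed spheres in 4-manifolds and the immersed Thom conjecture*, Turkish J. Math. 19 (1995), 145–157.

[HK] F. Hosokawa and A. Kawauchi, *Proposals for unknotted surfaces in four-spaces*, Osaka J. Math. 16 (1979), 233–248.

[K] N. Kuiper, *The quotient space of* $\mathbb CP(2)$ *by complex conjugation is the 4-sphere*, Math. Ann. 208 (1974), 175–177.

[L] M. Letizia, *Quotients by complex conjugation of nonsingular quadrics and cubics in* $\mathbb P^3_{\mathbb C}$ *defined over* $\mathbb R$, Pacific J. Math. 110 (1984), 307–314.

[M] W. Massey, *The quotient space of the complex projective plane under conjugation is a 4-sphere*, Geom. Dedicata 2 (1973), 371–374.

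[N] F. Nicou, *Proof of the Rokhlin's conjecture on Arnold's surfaces*, preprint, arXiv:math/0003182.

[W] E. Witten, *Monopoles and four-manifolds*, Math. Res. Lett. 1 (1994), 769–796.
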